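\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bD}{\mathbf D}
\newcommand{\bM}{\mathbf M}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\ba}{\backslash}
\newcommand{\e}{\varepsilon}
\newcommand{\Ht}{\operatorname{H}}
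\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Rational points on homogeneous varieties]{Rational points on homogeneous varieties:\\ a short proof of the theorem of Gorodnik and Oh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a connected semisimple group over a number field and $\bL$ a semisimple maximal connected subgroup. Gorodnik and Oh found the growth rate of the number of rational points of bounded height on $\bL\ba\bG$, and an asymptotic formula when $\bG$ is simply connected. We give a short proof of their theorem under the original hypotheses. It uses neither Ratner's theorem, nor non-divergence estimates for unipotent flows, nor a spectral gap. The order of magnitude follows from non-escape of mass alone. One elementary lemma about measures on projective space rules out both escape of mass and concentration on singular sets.
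\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field, and let $\bU=\bL\ba\bG$ be the quotient of a connected semisimple $K$-group by a semisimple maximal connected $K$-subgroup. Gorodnik and Oh \cite{GO} counted the rational points of bounded height on $\bU$, with applications to Manin's conjecture \cite{BM} for wonderful varieties. The purpose of this paper is to give a short proof of their counting theorem.

Other cases of the conjecture with a large group of symmetries include flag varieties \cite{FMT}, toric varieties \cite{BT} and wonderful compactifications of adjoint groups (\cite{STT}, \cite{GMO}). The recent preprint \cite{TTT} treats, among other spaces, quotients of simply connected groups by reductive subgroups with spherical derived group. In the theorem considered here, $\bL$ need not be spherical.

\subsection{Counting rational points of bounded height}
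For a place $v$ of $K$, let $|\cdot|_v$ be the modulus of the completion $K_v$. Choose norms $\Ht_v$ on $K_v^{d+1}$, equal to the maximum norm for almost all $v$. At the remaining places we use only that $\Ht_v$ is continuous, positive away from $0$, and satisfies $\Ht_v(\lambda x)=|\lambda|_v\Ht_v(x)$. The product $\Ht=\prod_v\Ht_v$ is a height function on $\PP^d(K)$.

All groups act on the right. Let $\bG\to\GL_{d+1}$ be a $K$-representation, let $u_0\in\PP^d(K)$, and put
$$
\bU=u_0\bG,\qquad N_T(\bU)=\#\{x\in\bU(K):\Ht(x)<T\}.
$$
The hypotheses are those of \cite{GO}:
\begin{enumerate}
\item[(i)] the $K$-group $\bG$ is connected and semisimple;
\item[(ii)] the stabilizer $\bL$ of $u_0$ is connected and semisimple, and is maximal among the proper connected $K$-subgroups of $\bG$;
\item[(iii)] $\bU(K_v)$ is a single $\bG(K_v)$-orbit for almost all $v$.
\end{enumerate}
Let $\bX$ be the closure of $\bU$ in $\PP^d$.

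\begin{Thm}[{\cite[Theorem 1.1]{GO}}]\label{main}
Suppose that {\rm (i)--(iii)} hold and that $\bU=\{s\neq0\}$ for a global section $s$ of $\cO_{\PP^d}(1)|_{\bX}$. Then there are $a\in\Q_{>0}$ and an integer $b\ge1$ with
$$
N_T(\bU)\asymp T^a(\log T)^{b-1}\qquad(T\to\infty).
$$
If $\bG$ is simply connected, then $N_T(\bU)\sim c\,T^a(\log T)^{b-1}$ for some $c>0$.
\end{Thm}

The exponents are also those of \cite{GO}. Take a smooth projective resolution $\tilde\bX\to\bX$ over $K$ which is an isomorphism over $\bU$, and whose boundary is geometrically a divisor with strict normal crossings. Let $D_\alpha$, $\alpha\in\cA$, be the geometric components of the boundary. They are permuted by $\Gamma_K=\operatorname{Gal}(\bar K/K)$. Let $\omega\neq0$ be an invariant form of top degree on $\bU$. On $\tilde\bX$, write $\operatorname{div}(s)=\sum m_\alpha D_\alpha$ and $-\operatorname{div}(\omega)=\sum n_\alpha D_\alpha$. Then $m_\alpha\ge1$, and
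\begin{equation}\label{ab}
a=\max_{\alpha\in\cA}\frac{n_\alpha}{m_\alpha},\qquad
b=\#\Big\{\alpha\in\cA/\Gamma_K:\frac{n_\alpha}{m_\alpha}=a\Big\}.
\end{equation}

\subsection{On the proofs}
Let $\A$ be the adele ring of $K$. As in \cite{GO}, we use the unfolding of Duke--Rudnick--Sarnak \cite{DRS} and Eskin--McMullen \cite{EM}. It turns the count into an average, over an adelic height ball, of translates of $\bL(K)\ba\bL(\A)$ in $\bG(K)\ba\bG(\A)$. The volume of the ball comes, again as in \cite{GO}, from the work of Chambert-Loir and Tschinkel \cite{CT}.

To control the translates, Gorodnik and Oh prove $S$-arithmetic versions of theorems of Mozes--Shah \cite{MS} and Dani--Margulis \cite{DM1}. These rest on the classification of measures invariant under unipotent flows (\cite{R2}, \cite{MT}, \cite{To}) and on quantitative non-divergence \cite{KT}. Three observations let us do without all of these results.

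First, the order of magnitude does not require equidistribution. A compact subset of $\bG(\A)$ distorts heights by a bounded factor, so we may use a test function with large support. It is then enough that the translates do not escape to infinity. Equidistribution is thus needed only for simply connected $\bG$. The finite index subgroups of $\bG(\A)$ and the H\"older estimates for volumes used in \cite{GO} do not appear.

Second, at any one place $\fp$, all but a small proportion of a height ball stays in a fixed compact set. So we need only translate by elements that are bounded at $\fp$. Up to a bounded translation, all the measures that occur are then invariant under one semisimple $p$-adic group $L^+\subset\bL(K_\fp)$.

Third, $L^+$ preserves no probability measure on a compact invariant subset of projective space that has no fixed point. Escape of mass would produce such a measure, by recording the span of the short vectors of a lattice. Concentration on a singular set would produce one too, by recording the direction of approach. Lemma \ref{key} handles both cases. What remains is a single shearing argument, which we give in full.

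\subsection{Equidistribution of adelic periods}
Put $Y=\bG(K)\ba\bG(\A)$. Let $\mu_{\bG}$ and $\mu_{\bL}$ be the invariant probability measures on $Y$ and on $\bL(K)\ba\bL(\A)\subset Y$. We write $\mu g$ for the image of a measure $\mu$ under $y\mapsto yg$. A family of probability measures is \emph{tight} if, for each $\e>0$, some compact set has measure at least $1-\e$ for all of them.

Fix a place $\fp$ such that $K_\fp=\Q_p$ and both $\bG$ and $\bL$ split over $K_\fp$. To find one, take a prime $p$ that splits completely in a finite extension of $K$ splitting both groups.

\begin{Thm}\label{periods}
Assume {\rm (i)} and {\rm (ii)}, and let $\Omega\subset\bG(K_\fp)$ be compact.
\begin{enumerate}
\item The family $\{\mu_{\bL}g: g\in\bG(\A),\ g_\fp\in\Omega\}$ is tight.
\item If $\bG$ is simply connected, then $\mu_{\bL}g\to\mu_{\bG}$ weakly as $g\to\infty$ in $\bL(\A)\ba\bG(\A)$ with $g_\fp\in\Omega$.
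\end{enumerate}
\end{Thm}

This is all that Theorem \ref{main} needs. We do not reprove the more general equidistribution theorem \cite[Theorem 1.7]{GO}, in which the subgroup varies and $g_\fp$ is unrestricted.

The closest earlier simplification is due to Einsiedler, Margulis and Venkatesh \cite[\S2]{EMV}. Building on \cite{Ei}, they give a short proof of the Mozes--Shah theorem for real semisimple subgroups with finite centralizer. That proof quotes property $(\tau)$ to show that limit measures are ergodic, and quantitative non-divergence to prevent escape of mass. A spectral gap is used similarly over $p$-adic fields in \cite{EV}. The effective adelic theorems of \cite{EMMV} (for $\bL$ maximal over $\bar K$) and \cite{ELMW} (for anisotropic $\bG$) use property $(\tau)$ and Prasad's volume formula. Here Lemma \ref{key} takes the place of both the spectral gap and the non-divergence estimates.

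Several ideas below are borrowed. The shearing argument is Ratner's \cite{R1}, in the form given in \cite{Ei} and \cite[\S2]{EMV}. The use of recurrence on projective space comes from the proofs of Borel's density theorem by Furstenberg \cite{Fu} and Dani \cite{Da}. Describing singular sets by vectors in a representation is the first step of the linearization method of Dani and Margulis \cite{DM2}. Lemma \ref{key} is a qualitative substitute for the drift inequalities of Eskin and Margulis \cite{EsM}. Selecting a subspace by a gap between successive minima is classical in reduction theory (compare \cite{Gr}), and is also done in \cite{TTT}.

\medskip
\noindent{\bf Organization:}
Section \ref{s:vol} collects the facts on heights, volumes and orbits. In section \ref{s:eq} we reduce Theorem \ref{periods} to three statements about $L^+$-invariant measures. In section \ref{s:count} we deduce Theorem \ref{main}. The three statements are proved in sections \ref{s:lim} and \ref{s:nd}.

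\section{Heights and volume estimates}\label{s:vol}

Let $\fg$ and $\fl$ be the Lie algebras of $\bG$ and $\bL$. For finite $v$, let $\cO_v$ be the ring of integers of $K_v$ and $q_v$ the order of the residue field.

\begin{Lem}\label{group}
The following hold over every extension field of $K$.
\begin{enumerate}
\item $\bL$ has finite index in its normalizer and fixes no nonzero vector of $\fg$. In particular, $\fl$ lies in no proper ideal of $\fg$.
\item Every algebraic subgroup of $\bG$ containing $\bL$ is reductive.
\item In any representation of $\bG$, the orbit of an $\bL$-fixed vector is Zariski closed. If the vector is nonzero, some homogeneous $\bG$-invariant polynomial of positive degree does not vanish at it.
\end{enumerate}
\end{Lem}

\begin{proof}
If $\bL$ were normal, the preimage of a maximal $K$-torus of $\bL\ba\bG$ would contradict (ii). So $\bL$ is the identity component of its normalizer. Being semisimple, it has finite centralizer. The complement of an ideal containing $\fl$ is centralized by $\fl$, so it is zero. This proves (1).

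Over an algebraically closed field, $\bL$ lies in no proper parabolic subgroup. Otherwise it would lie in a Levi factor and centralize a nontrivial torus. By a theorem of Borel and Tits \cite[\S30.3]{Hu}, the normalizer of a nontrivial connected unipotent subgroup does lie in a proper parabolic subgroup. This gives (2).

Luna's theorem \cite[Corollary 3]{Lu} says that a vector has closed orbit if it is fixed by a reductive subgroup of finite index in its normalizer. Invariant polynomials separate distinct closed orbits, and (3) follows.
\end{proof}

\subsection{Heights}
Since $\bL$ has no nontrivial characters, it is also the stabilizer of a vector $\tilde u_0\in K^{d+1}$ above $u_0$. We identify $\bU$ with the closed affine orbit $\tilde u_0\bG$. By Lemma \ref{group}(3), some homogeneous polynomial of positive degree over $K$ equals $1$ on $\bU$. Hence $\Ht_v=1$ on $\bU(\cO_v)$ for almost all $v$, and
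$$
\Ht(x)=\prod_v\Ht_v(x_v)
$$
extends the height to $\bU(\A)$. The regular function $g\mapsto s(\tilde u_0g)$ has no zeros on the semisimple group $\bG$, so it is constant by Rosenlicht's theorem. After scaling $s$, we have $\Ht_v=\|s\|_v^{-1}$ on $\bU(K_v)$, for the metric that the norm $\Ht_v$ induces on $\cO(1)$. Thus $\Ht$ is the adelic height of \cite{CT}.

\begin{Lem}\label{distort}
For each compact $C\subset\bG(\A)$ there is $\kappa\ge1$ with
$$
\kappa^{-1}\Ht(x)\le\Ht(xg)\le\kappa\Ht(x)\qquad(x\in\bU(\A),\ g\in C).
$$
One can take $\kappa$ arbitrarily close to $1$ if $C$ is a small enough neighborhood of $e$.
\end{Lem}

\begin{proof}
For almost all $v$, the $v$-components of $C$ act through $\GL_{d+1}(\cO_v)$ and preserve $\Ht_v$. For every $v$, the ratio $\Ht_v(xg)/\Ht_v(x)$ is a positive continuous function on $\PP^d(K_v)\times\bG(K_v)$, equal to $1$ when $g=e$. The claims follow since $\PP^d(K_v)$ is compact.
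\end{proof}

\subsection{Volumes of height balls}
Let $\tau_v=|\omega|_v$ be the measure on $\bU(K_v)$ defined by $\omega$, with $\cO_v$ of measure one. Lang's theorem and the formula for the order of a semisimple group over a finite field give
\begin{equation}\label{density}
\tau_v(\bU(\cO_v))=q_v^{-\dim\bU}\,\frac{\#\bG(\mathbb F_{q_v})}{\#\bL(\mathbb F_{q_v})}=1+O(q_v^{-2})
\end{equation}
for almost all $v$. So $\tau=\prod_v\tau_v$ is an invariant Radon measure on $\bU(\A)$. Put
$$
\eta_v(z)=\int_{\bU(K_v)}\Ht_v^{-z}\,d\tau_v,\qquad z_\alpha=m_\alpha z-n_\alpha+1 .
$$
Let $K_\alpha$ be the field of definition of $D_\alpha$, and let $\zeta_{K_\alpha,v}$ be the product of the Euler factors above $v$ of its Dedekind zeta function.

\begin{Thm}[{Chambert-Loir and Tschinkel \cite[\S4]{CT}}]\label{clt}
There is $\delta>0$ such that, for $\operatorname{Re}z>a-\delta$, each integral $\eta_v(z)$ converges absolutely, and the product
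$$
\prod_{v\text{ finite}}\Big(\eta_v(z)\prod_{\alpha\in\cA/\Gamma_K}\zeta_{K_\alpha,v}(z_\alpha)^{-1}\Big)
$$
converges absolutely and locally uniformly.
\end{Thm}

This is a local computation, which we recall. In coordinates adapted to the boundary, $\eta_v$ is an integral of $\prod|x_\alpha|^{z_\alpha-1}$, and converges when all $\operatorname{Re}z_\alpha>0$. When all $\operatorname{Re}z_\alpha\ge3/4$, Denef's formula and the Lang--Weil estimate give, for almost all $v$,
$$
\eta_v(z)=\tau_v(\bU(\cO_v))+\sum_\alpha q_v^{-z_\alpha}+O(q_v^{-5/4}),
$$
where the sum is over the $\alpha\in\cA$ fixed by Frobenius. By \eqref{density}, each factor in the theorem is $1+O(q_v^{-5/4})$.

In particular, $\rho_v=\eta_v(a)^{-1}\Ht_v^{-a}\tau_v$ is a \emph{probability} measure on $\bU(K_v)$. The next statement is a form of the equidistribution of height balls in \cite{CT}.

\begin{Prop}\label{volume}
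We have $a>0$, and there is $c_0>0$ with the following property. Let $E_v\subset\bU(K_v)$ be nonempty open sets, with $E_v=\bU(K_v)$ for almost all $v$. Then
$$
\tau\{x\in\bU(\A):\Ht(x)<T,\ x_v\in E_v\text{ for all }v\}\sim c_0\prod_v\rho_v(E_v)\cdot T^a(\log T)^{b-1}.
$$
\end{Prop}

\begin{proof}
If $a\le0$, then $\omega$ is a nonzero regular form of top degree on $\tilde\bX$. This is impossible, because $\tilde\bX$ is dominated by $\bG$ and so is geometrically unirational.

The Mellin--Stieltjes transform of the left side is $\prod_v\int_{E_v}\Ht_v^{-z}\,d\tau_v$. By Theorem \ref{clt}, it converges for $\operatorname{Re}z>a$, and it is the product of $\prod_{\alpha\in\cA/\Gamma_K}\zeta_{K_\alpha}(z_\alpha)$ with a function holomorphic for $\operatorname{Re}z>a-\delta$ and positive at $a$. So it equals $\phi(z)(z-a)^{-b}$, with $\phi$ holomorphic near $\{\operatorname{Re}z\ge a\}$. Moreover $\phi(a)$ is a fixed positive multiple of $\prod_v\rho_v(E_v)$. By the Ikehara--Delange theorem \cite{De}, a nondecreasing function with such a transform is asymptotic to $\frac{\phi(a)}{a\,(b-1)!}T^a(\log T)^{b-1}$.
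\end{proof}

\subsection{Adelic and rational orbits}

\begin{Lem}\label{orbits}
Let $u\in\bU(K)$ have stabilizer $\bL_u$.
\begin{enumerate}
\item The orbit maps $\bG(K_v)\to\bU(K_v)$ are open, and $u\bG(\A)=\bU(\A)\cap\prod_vu\bG(K_v)$. This set is open and closed in $\bU(\A)$, and is homeomorphic to $\bL_u(\A)\ba\bG(\A)$.
\item $\bL_u$ satisfies {\rm (ii)}.
\item Under {\rm (iii)}, $\bG(K)$ has finitely many orbits in $\bU(K)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The local orbit maps are submersions. By Lang's theorem and Hensel's lemma, $\bG(\cO_v)$ is transitive on $\bU(\cO_v)$ for almost all $v$. So all adelic orbit maps are open, and (1) follows.

Write $u=u_0g$ with $g\in\bG(\bar K)$. Then $\bL_u=g^{-1}\bL g$, and $\sigma(g)\in\bL g$ for every $\sigma\in\Gamma_K$. If $\bM\supset\bL_u$ is a connected $K$-subgroup, then $g\bM g^{-1}$ contains $\bL$, and is therefore stable under $\Gamma_K$. So it equals $\bL$ or $\bG$, which proves (2).

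The $\bG(K)$-orbits in $\bU(K)$ inject into $H^1(K,\bL)$. By (iii), their classes are trivial at every place outside a fixed finite set. There are only finitely many such classes, by the theorem of Borel and Serre \cite[Th\'eor\`eme 7.1]{BS}.
\end{proof}

\section{Equidistribution of adelic periods}\label{s:eq}

Write $\bG(\A)=G_\fp\times G^\fp$ with $G_\fp=\bG(K_\fp)$, and accordingly $g=g_\fp g^\fp$. Let $L^+\subset G_\fp$ be the subgroup generated by the unipotent elements of $\bL(K_\fp)$. Since $\bL$ is split at $\fp$, this subgroup is open in $\bL(K_\fp)$, and hence Zariski dense in $\bL$. It commutes with $G^\fp$, so \emph{$\mu_{\bL}g$ is $L^+$-invariant for every $g\in G^\fp$}.

\begin{Def}
Let $V$ be a $K$-representation of $\bG$, and let $w\in V(K)$ be a vector not fixed by $\bG$. The \emph{singular set} $Z_w$ is the image in $Y$ of
$$
\{g\in\bG(\A): wg_\fp\text{ is fixed by }\bL\}.
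$$
\end{Def}

There are countably many singular sets, and each is $\sigma$-compact.

\begin{Thm}\label{three}
\begin{enumerate}
\item The $L^+$-invariant probability measures on $Y$ form a tight family.
\item Let $g_i\in G^\fp$ tend to infinity in $\bL(\A)\ba\bG(\A)$, and suppose that $\mu_{\bL}g_i$ converges weakly to a probability measure $\mu$. Then every singular set is $\mu$-null.
\item Let $\bG$ be simply connected, and let $\nu$ be an $L^+$-invariant ergodic probability measure on $Y$. If every singular set is $\nu$-null, then $\nu=\mu_{\bG}$.
\end{enumerate}
\end{Thm}

Parts (2) and (3) are proved in section \ref{s:lim}, and part (1) in section \ref{s:nd}.

\begin{proof}[Proof of Theorem \ref{periods}, assuming Theorem \ref{three}]
For compact $C\subset Y$ and $g_\fp\in\Omega$ we have $(\mu_{\bL}g)(C\Omega)\ge(\mu_{\bL}g^\fp)(C)$. So the first claim follows from Theorem \ref{three}(1).

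For the second, let $g_i\to\infty$ in $\bL(\A)\ba\bG(\A)$ with $g_{i,\fp}\in\Omega$. Then $g_i^\fp$ also tends to infinity there. By tightness, every subsequence has a further subsequence along which $g_{i,\fp}\to h$ and $\mu_{\bL}g_i^\fp\to\mu$, where $\mu$ is an $L^+$-invariant probability measure. By (2), the union of the singular sets is null for $\mu$, and hence for almost every ergodic component of $\mu$. By (3), these components equal $\mu_{\bG}$. So $\mu_{\bL}g_i\to\mu_{\bG}h=\mu_{\bG}$ along the subsequence.
\end{proof}

\section{Counting rational points of bounded height}\label{s:count}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{orbits}(3), it suffices to prove both assertions for
$$
N(T)=\#\{x\in u\bG(K):\Ht(x)<T\},
$$
where $u\in\bU(K)$ is fixed. By Lemma \ref{orbits}(2), we may take $u$ as the base point, so that its stabilizer is $\bL$, and choose $\fp$ accordingly.

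Normalize the Haar measures of $\bG(\A)$ and $\bL(\A)$ so that the rational points have covolume one. Their quotient is a measure $\vol$ on $u\bG(\A)$, proportional to $\tau$. For a nonempty compact open set $\Omega\subset G_\fp$, put
$$
B_T=\{x\in u\bG(\A):\Ht(x)<T\},\qquad B_T(\Omega)=\{x\in B_T:x_\fp\in u\Omega\}.
$$
By (iii), Lemma \ref{orbits}(1) and Proposition \ref{volume}, there is $c_u>0$ such that
\begin{equation}\label{balls}
\vol(B_T)\sim c_uT^a(\log T)^{b-1},\qquad
\frac{\vol(B_T(\Omega))}{\vol(B_T)}\longrightarrow\frac{\rho_\fp(u\Omega)}{\rho_\fp(uG_\fp)} .
\end{equation}
The last limit is positive, and it tends to $1$ as $\Omega$ exhausts $G_\fp$.

Let $\psi\in C_c(\bG(\A))$ be nonnegative with integral one. Define $f\in C_c(Y)$ and a bounded function $F$ on $u\bG(\A)$ by
$$
f(\bG(K)g)=\sum_{\gamma\in\bG(K)}\psi(\gamma g),\qquad F(ug)=\int f\,d(\mu_{\bL}g).
$$
Unfolding gives
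\begin{align*}
I(T)&:=\int_{\bG(\A)}\psi(g)\,\#\{x\in u\bG(K):\Ht(xg)<T\}\,dg\\
&=\int_{\bL(K)\ba\bG(\A)}f(\bG(K)g)\,1_{B_T}(ug)\,dg=\int_{B_T}F\,d\!\vol .
\end{align*}
If $\kappa$ is the constant of Lemma \ref{distort} for the support of $\psi$, then
\begin{equation}\label{sandwich}
I(T/\kappa)\le N(T)\le I(\kappa T).
\end{equation}

\smallskip
\emph{The order of magnitude.}
Fix any $\Omega$. By Theorem \ref{periods}(1), there is a compact $C\subset Y$ with $(\mu_{\bL}g)(C)\ge1/2$ whenever $g_\fp\in\Omega$. Choose $\psi$ so that $f>0$ on $C$. Then
$$
\tfrac12\min_Cf\cdot\vol(B_T(\Omega))\le I(T)\le\max_Yf\cdot\vol(B_T).
$$
Now \eqref{balls} and \eqref{sandwich} give $N(T)\asymp T^a(\log T)^{b-1}$.

\smallskip
\emph{The asymptotic formula.}
Let $\bG$ be simply connected and $\psi$ arbitrary. By Theorem \ref{periods}(2), $F(x)\to\int f\,d\mu_{\bG}=1$ as $x\to\infty$ with $x_\fp\in u\Omega$. Compact sets have finite volume, while $\vol(B_T(\Omega))\to\infty$. So the mean of $F$ over $B_T(\Omega)$ tends to $1$. Since $F$ is bounded and $\Omega$ is arbitrary, \eqref{balls} gives $I(T)\sim\vol(B_T)$. By \eqref{balls} and \eqref{sandwich}, all limit points of $N(T)/\vol(B_T)$ lie in $[\kappa^{-a},\kappa^a]$. Shrinking the support of $\psi$ to $e$, we conclude that $N(T)\sim c_uT^a(\log T)^{b-1}$.
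\end{proof}

\begin{Rem}
The proof of the order of magnitude uses maximality only through Lemma \ref{group}. That half of Theorem \ref{main} therefore holds, under (iii), for every proper connected semisimple $\bL$ of finite index in its normalizer. It does not depend on \S\ref{s:sing} or \S\ref{s:erg}.
\end{Rem}

\section{Limits of invariant measures}\label{s:lim}

From now on Lie algebras are taken over $K_\fp=\Q_p$. Choose a nilpotent $\xi\in\fl$ with nonzero component in each simple ideal of $\fl$. It generates $\fl$ as an ideal. By Lemma \ref{group}(1), it also has nonzero component in each simple ideal of $\fg$. Put
$$
n_t=\exp(t\xi),\qquad N=\{n_t:t\in\Q_p\}\subset L^+,\qquad N_j=\{n_t:t\in p^{-j}\Z_p\}.
$$

We use Poincar\'e recurrence in the following form. Suppose that $N$ acts continuously on a locally compact second countable space, preserving a finite measure, and let $A$ be a compact subset. Then for almost every $y\in A$ there are $t_j\to\infty$ with $yn_{t_j}\in A$ and $yn_{t_j}\to y$. Indeed, let $A'$ be the intersection of $A$ with a basic open set. For each $T$, the points of $A'$ that do not return to $A'$ at any time $|t|>T$ form a set with infinitely many disjoint translates, which must be null.

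\subsection{Measures on projective space}
Let $V$ be an algebraic representation of $\bL$ over $\Q_p$, and $\PP(V)$ its space of lines. A line fixed by $N$ or by $\bL$ is fixed pointwise by that group.

\begin{Lem}\label{proj}
\begin{enumerate}
\item If $x\in\PP(V)$ and $xn_{t_j}\to x$ for some $t_j\to\infty$, then $x$ is $N$-fixed.
\item Let $\sigma$ be a finite measure on $\PP(V)$ invariant under an open subgroup of $L^+$. Then $\sigma$-almost every $N$-fixed point is $\bL$-fixed.
\item Every finite $L^+$-invariant measure on $\PP(V)$ is carried by the $\bL$-fixed points.
\end{enumerate}
\end{Lem}

\begin{proof}
As $t\to\infty$, the line through $wn_t=\sum_kt^kw\xi^k/k!$ tends to the line through the last nonzero term $w\xi^k$, which is $N$-fixed. This proves (1).

For $w\in V$, consider the subvariety $\{l\in\bL:wl\xi=0\}$. If it is all of $\bL$, then $w$ is killed by all conjugates of $\xi$. These span $\fl$, so $w$ is $\bL$-fixed. Otherwise the subvariety meets $L^+$ in a Haar null set. Let $S\subset\PP(V)$ be the set of points fixed by $N$ but not by $\bL$. We have shown that $\{l\in L^+:xl\in S\}$ is null for every $x$. Fubini's theorem gives $\sigma(S)=0$, which is (2).

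Part (3) follows from recurrence, (1) and (2).
\end{proof}

Let $\mathcal F$ be a family of $L^+$-invariant probability measures on $Y$. Call a function $\varphi:Y\to[0,\infty)$ \emph{bounded in probability} if $\sup_{\mu\in\mathcal F}\mu\{\varphi>R\}\to0$ as $R\to\infty$. For measures, $\|\cdot\|$ denotes the total variation norm.

\begin{Lem}\label{key}
Let $P\subset\PP(V)$ be a compact $L^+$-invariant set containing no $\bL$-fixed point. Let $\Phi$ be a Borel map from $Y$ to the finite positive measures on $P$. Suppose that, for each $l\in L^+$, the function
$$
y\mapsto\|\Phi(yl)-\Phi(y)l\|
$$
is bounded in probability. Then $y\mapsto\|\Phi(y)\|$ is bounded in probability.
\end{Lem}

\begin{proof}
If not, there are $\e>0$, $R_j\to\infty$ and $\mu_j\in\mathcal F$ with $\mu_j\{\|\Phi\|>R_j\}\ge\e$. Put
$$
\sigma_j=\int_Y\frac{\Phi(y)}{\max(R_j,\|\Phi(y)\|)}\,d\mu_j(y).
$$
This is a measure on $P$ of mass between $\e$ and $1$. In any normed space, the map $x\mapsto x/\max(R,\|x\|)$ is $(2/R)$-Lipschitz. Since $\mu_j$ is $l$-invariant, it follows that
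$$
\|\sigma_j-\sigma_jl\|\le2\int_Y\min\Big(1,\frac{\|\Phi(yl)-\Phi(y)l\|}{R_j}\Big)\,d\mu_j(y)\longrightarrow0 .
$$
A weak limit point of $(\sigma_j)$ is therefore a nonzero $L^+$-invariant measure on $P$. This contradicts Lemma \ref{proj}(3).
\end{proof}

\subsection{Proof of Theorem \ref{three}(2)}\label{s:sing}
Put $\mu_i=\mu_{\bL}g_i$ and $\mathcal F=\{\mu_i\}$. This family is tight, because its limit is a probability measure. Let $w\in V(K)$ define a singular set.

Let $V'$ be the $\bL$-invariant complement of the $\bL$-fixed vectors in $V(K_\fp)$, and fix a norm on it. Then $V(\A)=V'\times V''$, where $V''$ consists of the adelic vectors with $\bL$-fixed $\fp$-component. The group $L^+$ acts trivially on $V''$. Write $z=(z',z'')$ for $z\in V(\A)$. Fix a relatively compact open set $Q\subset V''$, and for $y=\bG(K)g$ put
$$
\Lambda(y)=\{z\in w\bG(K)g:z''\in Q\}.
$$
Then $\Lambda(yl)=\Lambda(y)l$ for $l\in L^+$. Let $Z$ be the set of $y$ such that $z'=0$ for some $z\in\Lambda(y)$. These sets exhaust $Z_w$ as $Q$ grows, so it suffices to prove that $\mu(Z)=0$.

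\smallskip
\emph{We first show that $\mu_i(Z)=0$ for large $i$.}
Suppose that $\bG(K)lg_i\in Z$ with $l\in\bL(\A)$. Then $w_1lg_i\in\{0\}\times Q$ for some $w_1\in w\bG(K)$. The $\fp$-component of this vector is $w_1l_\fp$. Hence $w_1$ is $\bL$-fixed, and
\begin{equation}\label{stuck}
w_1g_i\in\{0\}\times Q .
\end{equation}
As $w_1$ is not $\bG$-fixed, (ii) shows that its stabilizer has identity component $\bL$. Two such vectors $w_1$ therefore differ by an element of the normalizer of $\bL$, so there are finitely many of them. For each, the orbit $w_1\bG$ is closed by Lemma \ref{group}(3). So the morphism $\bU\to V$, $u_0g\mapsto w_1g$, is finite. It is then proper on adelic points, since the coordinates on $\bU$ satisfy monic equations over $K[V]$. By Lemma \ref{orbits}(1), $u_0g_i\to\infty$ in $\bU(\A)$. Hence $w_1g_i\to\infty$, and \eqref{stuck} fails for large $i$.

\smallskip
\emph{We now pass to the limit.}
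Define measures on $P=\PP(V')$ by
$$
\Phi(y)=\sum_{z\in\Lambda(y),\ 0<\|z'\|<1}\log\frac1{\|z'\|}\cdot\delta_{[z']} .
$$
The sum is finite because $V(K)$ is a discrete subgroup of $V(\A)$. Let $l\in L^+$, and let $\kappa\ge1$ bound the operator norms of $l^{\pm1}$ on $V'$. Comparing the sums term by term gives
$$
\|\Phi(yl)-\Phi(y)l\|\le\log\kappa\cdot\#\{z\in\Lambda(y):\|z'\|\le\kappa\}.
$$
Again by discreteness, the right side is bounded on compact subsets of $Y$. As $\mathcal F$ is tight, it is bounded in probability. By Lemma \ref{key}, so is $\|\Phi\|$.

For $R>0$, let $O_R$ be the set of $y$ such that $\|z'\|<e^{-R}$ for some $z\in\Lambda(y)$. It is open and contains $Z$, and $\|\Phi\|>R$ on $O_R\setminus Z$. Therefore
$$
\mu(Z)\le\mu(O_R)\le\liminf_i\mu_i(O_R)=\liminf_i\mu_i(O_R\setminus Z)\le\sup_i\mu_i\{\|\Phi\|>R\}.
$$
The last term tends to $0$ as $R\to\infty$. \qed

\subsection{Proof of Theorem \ref{three}(3)}\label{s:erg}
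We use two classical facts.
\begin{itemize}
\item \emph{The Mautner phenomenon} (\cite{HM}; \cite[Ch.~II, \S3]{Ma}). Let $S^+$ be the group generated by the unipotent $\Q_p$-points of a split semisimple group. In a continuous unitary representation of $S^+$, suppose that a vector is fixed by a one-parameter unipotent subgroup with nontrivial component in every simple factor. Then it is fixed by $S^+$.
\item \emph{Strong approximation} \cite[Theorem 7.12]{PR}. Since $\bG$ is simply connected and split at $\fp$, the group $\bG(K)G_\fp$ is dense in $\bG(\A)$.
\end{itemize}
The first applies to $N\subset L^+$. It also applies to $N\subset G_\fp$, because $G_\fp$ is generated by unipotent elements when $\bG$ is simply connected and split at $\fp$.

Let $M\supset L^+$ be the stabilizer of $\nu$ in $G_\fp$. It is closed, so it is a $p$-adic Lie subgroup, with Lie algebra $\fm\supset\fl$. Write the adjoint action as $r\cdot g=g^{-1}rg$. The Zariski closure of $M$ is reductive by Lemma \ref{group}(2), so $\fg=\fm\oplus\fr$ with $\fr$ invariant under $M$. Fix a compact open subgroup $M_0$ of $M$. Fix also an $M_0$-invariant $\Z_p$-lattice $\fr_0\subset\fr$, so small that $\exp$ is defined on it and
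\begin{equation}\label{transverse}
\exp r\notin M\qquad\text{for all }r\in\fr_0\setminus\{0\}.
\end{equation}

By the Mautner phenomenon, $\nu$ is $N$-ergodic. The averages over the compact groups $N_j$ form a reverse martingale, so the averages of an integrable function converge almost everywhere to its integral. In particular, almost every $y$ is \emph{generic}, meaning that the uniform measures on $yN_j$ converge weakly to $\nu$. Choose a compact set $C$ of generic points with $\nu(C)>2/3$. Then choose $j_0$ and a Borel set $E$ with $\nu(E)>1/2$ such that, for all $y\in E$ and $j\ge j_0$, the proportion of $n\in N_j$ with $yn\in C$ exceeds $2/3$.

\medskip
\noindent{\bf Step 1.} \emph{There are a lattice $\fr_1=p^j\fr_0\subset\fr_0$ and a compact neighborhood $O$ of $e$ in $G^\fp$ with the following property. If $r\in\fr_1$, $h\in O$, and both $y$ and $y\exp(r)h$ lie in $E$, then $r$ is $N$-fixed.}

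\smallskip
Otherwise there are points $y_i$ and $y_i'=y_i\exp(r_i)h_i$ in $E$, with $r_i\to0$ in $\fr_0$, $h_i\to e$ in $G^\fp$, and no $r_i$ fixed by $N$. The polynomial $t\mapsto r_i\cdot n_t$ is not constant. So there is a largest integer $j_i$ with $r_i\cdot N_{j_i}\subset\fr_0$, and $j_i\to\infty$. The polynomials
$$
q_i(t)=r_i\cdot n_{p^{-j_i}t}
$$
have bounded degree, with $q_i(\Z_p)\subset\fr_0$ and $q_i(p^{-1}\Z_p)\not\subset\fr_0$. After passing to a subsequence, they converge locally uniformly to a nonzero polynomial $q$ with $q(\Z_p)\subset\fr_0$. Since $q_i(t)\cdot n_s=q_i(t+p^{j_i}s)$ and $p^{j_i}s\to0$, every value of $q$ is $N$-fixed.

For large $i$, the set of $t\in\Z_p$ for which both
$$
y_in_{p^{-j_i}t}\qquad\text{and}\qquad y_i'n_{p^{-j_i}t}=y_in_{p^{-j_i}t}\exp(q_i(t))h_i
$$
lie in $C$ has measure at least $1/3$. Hence so does the set of $t$ for which this happens for infinitely many $i$. Pick such a $t$ with $q(t)\ne0$, and put $c=\exp q(t)$. By compactness of $C$, there is $y\in C$ with $yc\in C$. As $c$ commutes with $N$, the uniform measures on $ycN_j=yN_jc$ converge both to $\nu$ and to $\nu c$. Thus $c\in M$, contrary to \eqref{transverse}.

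\medskip
\noindent{\bf Step 2.} \emph{After shrinking $O$, there is $y_0\in Y$ such that $k\mapsto y_0k$ is injective on $M_0O$ and $\nu(y_0M_0O)>0$.}

\smallskip
Let $E'$ be the set of $y$ such that $ym\in E$ for more than half of the $m\in M_0$. It is $M_0$-invariant. It has positive measure, because $M_0$ preserves $\nu$ and $\nu(E)>1/2$. Choose $y_0\in E'$ in the support of $\nu|_{E'}$. The group $\bG(K)$ is discrete in $\bG(\A)$ and injects into $G^\fp$, so the injectivity holds once $O$ is small enough.

The set $y_0\exp(\fr_1)M_0O$ is a neighborhood of $y_0$, so it meets $E'$ in positive measure. Since $E'$ is $M_0$-invariant, it now suffices to show that $y_0\exp(r)h\in E'$, with $r\in\fr_1$ and $h\in O$, forces $r=0$. For a positive proportion of $m\in M_0$, both
$$
y_0m\qquad\text{and}\qquad y_0\exp(r)hm=y_0m\exp(r\cdot m)h
$$
lie in $E$. For these $m$, the vector $r\cdot m$ is $N$-fixed by Step 1. If $r\ne0$, apply Lemma \ref{proj}(2) to the image of the Haar measure of $M_0$ under $m\mapsto[r\cdot m]$. It gives a nonzero $\bL$-fixed vector in $\fg$, contrary to Lemma \ref{group}(1).

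\medskip
\noindent{\bf Step 3.} \emph{We have $\fm=\fg$.}

\smallskip
Write $y_0=\bG(K)g$ and $A=y_0M_0O$. Let $\bD$ be the Zariski closure of
$$
\Delta=\bG(K)\cap g_\fp Mg_\fp^{-1},
$$
the intersection being taken in $G_\fp$. It is a $K$-subgroup of $\bG$. By Chevalley's theorem, it is the stabilizer of a line $[w]$, with $w\in V(K)$, in some $K$-representation $V$ of $\bG$.

By recurrence, for almost every $y_0k\in A$ there are $t_j\to\infty$, $\gamma_j\in\bG(K)$ and $k_j\to k$ in $M_0O$ with $gkn_{t_j}=\gamma_jgk_j$. The $\fp$-component of this equation shows that $\gamma_j\in\Delta$. Hence
$$
[wg_\fp k_\fp]\,n_{t_j}=[wg_\fp k_{j,\fp}]\longrightarrow[wg_\fp k_\fp].
$$
By Lemma \ref{proj}(1), $wg_\fp k_\fp$ is $N$-fixed. The image of $\nu|_A$ under $y_0k\mapsto[wg_\fp k_\fp]$ is invariant under $M_0\cap L^+$. By Lemma \ref{proj}(2), $wg_\fp k_\fp$ is therefore $\bL$-fixed for almost every $y_0k\in A$.

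If $w$ were not $\bG$-fixed, we would get $\nu(Z_w)\ge\nu(A)>0$, contrary to the hypothesis. So $\bD=\bG$. As $\Delta$ normalizes $g_\fp\fm g_\fp^{-1}$, it follows that $\fm$ is an ideal of $\fg$. It contains $\fl$, so $\fm=\fg$ by Lemma \ref{group}(1).

\medskip
\noindent{\bf Step 4.} \emph{We have $\nu=\mu_{\bG}$.}

\smallskip
By Step 3, $M$ is open in $G_\fp$. In $\ell^2(M\ba G_\fp)$, the indicator function of the trivial coset is fixed by $N$, and hence by $G_\fp$. Thus $M=G_\fp$. The lift of $\nu$ to $G_\fp\times G^\fp$ is then the product of a Haar measure on $G_\fp$ with a Radon measure on $G^\fp$. Since $G_\fp$ is unimodular, this lift is left invariant under $G_\fp$ as well as under $\bG(K)$. By strong approximation it is a Haar measure. \qed

\section{Non-divergence of invariant measures}\label{s:nd}

Fix a closed $K$-embedding $\bG\subset\SL_n$. We use Mahler's criterion in its adelic form (\cite{God}; \cite[\S5.3]{PR}): if $B$ is a neighborhood of $0$ in $\A^n$, then the set $\{\bG(K)g:K^ng\cap B=\{0\}\}$ is relatively compact in $Y$.

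\begin{proof}[Proof of Theorem \ref{three}(1)]
For $t\in\mathbb R$, let $B(t)\subset\A^n$ be the set of vectors whose coordinates are integral at all finite places and have ordinary absolute value at most $e^t$ at all infinite places. For $g\in\bG(\A)$, put
$$
W_g(t)=\operatorname{span}_K\{w\in K^n:wg\in B(t)\}.
$$
This subspace increases with $t$, so it jumps at most $n$ times. It is zero for very negative $t$, because $K^ng$ is discrete. Also $W_{\gamma g}(t)=W_g(t)\gamma^{-1}$ for $\gamma\in\bG(K)$.

Let $V$ be the exterior algebra of $K^n$. Choose homogeneous generators $f_1,\dots,f_k$ of positive degree for the algebra of $\bG$-invariant polynomials on $V$, with coefficients in the integers of $K$. Let $P\subset\PP(V(K_\fp))$ be their common zero set. It is compact and invariant, and by Lemma \ref{group}(3) it contains no $\bL$-fixed point.

Suppose that $t\le0$ and $W_g(t)\ne0$. Choose a basis $w_1,\dots,w_j$ of $W_g(t)$ with all $w_ig\in B(t)$, and put
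$$
\hat w=w_1\wedge\dots\wedge w_j,\qquad \pi_y(t)=[\hat wg_\fp].
$$
The point $\pi_y(t)$ depends only on $t$ and on $y=\bG(K)g$. The coordinates of $\hat wg$ are integral at the finite places and at most $n!\,e^t$ at the infinite places. For every place $v$ we have $f_i(\hat w)=f_i(\hat wg_v)$. So there is $t_0\le0$, independent of $g$, such that for $t\le t_0$ each $f_i(\hat w)$ is an algebraic integer whose conjugates all have absolute value less than $1$. Such an integer is zero. Hence $\pi_y(t)\in P$ for $t\le t_0$.

We can therefore define finite measures on $P$ by
$$
\Phi(y)=\int_{\{t\le t_0\,:\,W_g(t)\neq0\}}\delta_{\pi_y(t)}\,dt .
$$
Let $l\in L^+$. Choose a positive integer $m$ such that the matrices $ml^{\pm1}$ are integral at $\fp$, and put $c=\log m$. Multiplying vectors by $m$ shows that
$$
W_g(t-c)\subset W_{gl}(t)\subset W_g(t+c).
$$
Unless $t$ is within $c$ of a jump of $W_g$, we thus have $W_{gl}(t)=W_g(t)$, and $\pi_{yl}(t)=\pi_y(t)l$ if this space is nonzero. It follows that
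$$
\|\Phi(yl)-\Phi(y)l\|\le4cn\qquad\text{for all }y\in Y .
$$

Apply Lemma \ref{key} to the family of all $L^+$-invariant probability measures. For each $\e>0$ it gives $R$ such that $\mu\{\|\Phi\|\le R\}\ge1-\e$ for every such $\mu$. If $\|\Phi(y)\|\le R$, then $W_g(t_0-R-1)=0$. By Mahler's criterion, these points $y$ lie in a compact subset of $Y$.
\end{proof}

\end{document}
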